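\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CR}{\mathrm{CR}}

\begin{document}

\title[A Torelli theorem for multiarrangements]{A Torelli theorem for characteristic polynomials of multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic polynomial of a multiarrangement is not determined by the intersection lattice. We ask how much of the geometry it remembers. Over the algebraic closure of $\F_p$, an arrangement of rank two turns out to be determined by the characteristic polynomials of its multiplicities, up to linear equivalence and Frobenius. In every rank, the polynomials of the multiplicities on its subarrangements determine the lattice and the set of all conjugates of cross-ratios. Hence they determine the arrangement up to finitely many possibilities. The proofs encode an arbitrary polynomial equation in the digits of two multiplicities. As an application we give a single lattice of six planes on which every Frobenius-stable set of parameters in a finite field is the free locus of some multiplicity.
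\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a prime $p$ and put $\K=\overline{\F}_p$. Let $\A$ be a finite set of linear hyperplanes in $V=\K^\ell$, with defining forms $\alpha_H$, and let $S$ be the coordinate ring of $V$. A \emph{multiplicity} is a function $m:\A\to\mathbb{Z}_{\geq0}$; the value $0$ means that the hyperplane is deleted. Write $D^k(\A,m)$ for the module of alternating $k$-derivations $\theta$ of $S$ such that $\alpha_H^{m(H)}$ divides $\theta(\alpha_H,f_2,\dots,f_k)$ for all $H$ and all $f_i$. It is graded by the degree of the coefficients. The multiarrangement $(\A,m)$ is \emph{free} when $D^1(\A,m)$ is a free module. Abe, Terao and Wakefield \cite{ATW} showed that the combination of Hilbert series
$$\psi(\A,m;t,v)=\sum_{k=0}^{\ell}H(D^k(\A,m),v)\,(t(v-1)-1)^k$$
is a polynomial. They defined the \emph{characteristic polynomial} by
$$\chi((\A,m),t)=(-1)^\ell\psi(\A,m;t,1).$$

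For $m\equiv1$ this is the usual characteristic polynomial \cite{ST}, which depends only on the intersection lattice $L(\A)$. Terao conjectured that the same is true of the freeness of $\A$ \cite[Conjecture 4.138]{OT}. Tsujie \cite{Ts} has found a counterexample over $\F_{121}$. Over $\mathbb{C}$ the conjecture is open; it is known for at most twenty lines \cite{AS}. Multiarrangements enter the problem through Yoshinaga's criterion \cite{Y}, and the difficulty is that their invariants are not combinatorial. Ziegler \cite{Z} saw this already for four lines in a plane. DiPasquale and Wakefield \cite{DW} and DiPasquale \cite{D} found multiplicities whose freeness depends on whether a parameter is a root of unity.

These examples show that the function $m\mapsto\chi((\A,m),t)$ sees some of the geometry of $\A$. The purpose of this paper is to find out how much. Two arrangements with the same index set are called \emph{conjugate} if they become linearly equivalent, respecting the indices, after a power of the Frobenius map is applied to the coefficients of one of them. Conjugate arrangements clearly have the same polynomials. Theorem \ref{ranktwo} proves the converse in rank two:
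$$\chi((\A,m),t)=\chi((\A',m),t)\ \text{ for all positive } m\quad\Longleftrightarrow\quad \A \text{ and }\A'\text{ are conjugate}.$$
More generally it shows that, in any rank, the coefficient of $t^{\ell-2}$ records exactly the localizations of rank two, each up to conjugacy.

An arrangement of higher rank may have moduli that are invisible in these localizations. Its moduli are described by the cross-ratios of its restrictions to flats. Let $\CR(\A)\subseteq\K$ be the set of all Galois conjugates of these cross-ratios. Theorem \ref{main} states that, in every rank, equality of the polynomials for all $m\geq0$ implies
$$L(\A)\cong L(\A')\qquad\text{and}\qquad \CR(\A)=\CR(\A').$$
So only finitely many arrangements, up to linear equivalence, share the polynomials of $\A$ (Corollary \ref{finite}). Finally, Theorem \ref{six} shows that the analogue of Terao's conjecture for multiarrangements fails in characteristic $p$ as strongly as it can. For the arrangements
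$$xy(x-y)(x-\lambda y)z(y-z),\qquad\lambda\neq0,1,$$
which all have the same lattice, the set of free multiplicities determines $\lambda$ up to Frobenius.

All three results come from Theorem \ref{encode}. It attaches to each polynomial $F$ over $\F_p$, and each finite field, two multiplicities that test the equation $F(\lambda)=0$ in that field. The underlying recursion on digits is in the spirit of the work of Han \cite{H}, Monsky \cite{M} and Teixeira \cite{Te} on syzygy gaps. Frobenius scaling of multiplicities appears in Abe and Numata \cite{AN}, and determinantal conditions for special exponents appear in Wakefield and Yuzvinsky \cite{WY}. The new point is that two moves on digits generate a group large enough to produce every polynomial.

We should be clear about what is not proved. Nothing here decides Terao's conjecture for simple arrangements in characteristic zero. In rank at least three we obtain finiteness, and not a complete invariant; see Remark \ref{limits}.

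\section{Preliminaries}

Every arrangement over $\K$ is defined over a finite field. A multiarrangement in dimension two is free, and its exponents $d_1\leq d_2$ have sum $|m|=\sum m(H)$. Two of its derivations form a basis if their determinant is a non-zero constant times $\prod\alpha_H^{m(H)}$ \cite{Z}.

We use the following facts from \cite{ATW}, in addition to the polynomiality of $\psi$ (Theorem 2.5 there). The wedge product maps $D^j\times D^k$ into $D^{j+k}$. The characteristic polynomial of a product is the product of the characteristic polynomials; this follows from Lemma 1.4 there. Let $C_2(\A,m)$ be the coefficient of $t^{\ell-2}$ in $\chi((\A,m),t)$. By Corollary 4.4 there,
\begin{equation}\label{LMP}
C_2(\A,m)=\sum_{X\in L_2(\A)}d_1^Xd_2^X .
\end{equation}
Here $L_2(\A)$ is the set of flats of codimension two, and $d_1^X,d_2^X$ are the exponents of the localization $(\A_X,m_X)$, regarded in the plane $V/X$.

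Four pairwise independent linear forms that span a space of dimension two can be written, up to scalars, as $x,\ y,\ x-y,\ x-\lambda y$. The number $\lambda\neq0,1$ is their \emph{cross-ratio}. A \emph{cross-ratio of $\A$} is the cross-ratio of the restrictions of four forms $\alpha_H$ to a flat $X\in L(\A)$, whenever these restrictions are of this kind.

The first lemma shows that, for the coefficient $C_2$, nothing is lost by using only positive multiplicities.

\begin{lemma}\label{scaling}
Suppose that $\A$ is defined over $\F_q$, and let $m\geq0$. Put $m_Q(H)=\max(Qm(H),1)$. As $Q$ runs through the powers of $q$,
$$C_2(\A,m)=\lim_{Q\to\infty}Q^{-2}\,C_2(\A,m_Q).$$
\end{lemma}

\begin{proof}
By (\ref{LMP}) we may assume that $\ell=2$, with coordinates $x,y$ over $\F_q$. For a derivation $\theta$ put $\theta^{[Q]}=\theta(x)^Q\partial_x+\theta(y)^Q\partial_y$. Then $\theta^{[Q]}(\alpha)=\theta(\alpha)^Q$ for every form $\alpha$ over $\F_q$. By the determinant criterion, $\theta\mapsto\theta^{[Q]}$ takes a basis for $m$ to a basis for $Qm$. So the exponents are multiplied by $Q$.

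If $m'$ arises from a multiplicity $m''$ by adding $1$ at $H$, then
$$\alpha_HD^1(\A,m'')\subseteq D^1(\A,m')\subseteq D^1(\A,m'').$$
Hence the smaller exponent grows by $0$ or $1$, and so does the larger. Therefore the exponents for $m_Q$ differ from those for $Qm$ by at most $|\A|$.
\end{proof}

\section{Multiplicities attached to a polynomial}

Let $w$ be a variable. For positive integers $a$ and $c$, let $R_{a,c}\in\F_p[w]$ be the unique polynomial of degree less than $c$ with
$$w^aR_{a,c}\equiv1\pmod{(w-1)^c}.$$
In this section we show that these polynomials take arbitrary values on a finite field, subject only to Galois symmetry.

\begin{theorem}\label{encode}
Let $q>2$ be a power of $p$ and let $F\in\F_p[w]$. There are positive integers $a$ and $c$ such that, for all $\lambda\in\F_q\setminus\{0,1\}$,
$$\lambda^a=1,\qquad(\lambda-1)^c=1,\qquad R_{a,c}(\lambda)=\lambda-F(\lambda).$$
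\end{theorem}

\begin{proof}
Put $u=w-1$. For $e,c\geq0$ let $T_{e,c}\in\F_p[w]$ be the remainder of $w^e$ modulo $u^c$; in particular $T_{e,0}=0$. Call $(e,c)$ \emph{normalized} if
$$w^e\equiv T_{e,c}+u^c\pmod{u^{c+1}}.$$
The pair $(0,0)$ is normalized. Let $(e,c)$ be normalized and write $T=T_{e,c}$. Raising the congruence to the power $q$ and multiplying by $w=1+u$ gives
$$w^{qe+1}\equiv wT^q+u^{qc}+u^{qc+1}\pmod{u^{qc+2}}.$$
The polynomial $wT^q$ is zero or has degree less than $qc$. Hence both $(qe+1,qc)$ and $(qe+1,qc+1)$ are normalized, and
\begin{equation}\label{moves}
T_{qe+1,\,qc}=wT^q,\qquad T_{qe+1,\,qc+1}=wT^q+u^{qc}.
\end{equation}

Let $\mathcal{R}$ be the finite ring of functions on $\F_q\setminus\{0,1\}$ that are given by polynomials in $\F_p[w]$. Every $f\in\mathcal{R}$ satisfies $f^q=f$, and $w$ and $u$ are units of $\mathcal{R}$. To a normalized pair attach the column vector $(T_{e,c},u^c)\in\mathcal{R}^2$. By (\ref{moves}), the two moves act on this vector by the matrices
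$$M_1=\begin{pmatrix}w&0\\0&1\end{pmatrix},\qquad M_2=\begin{pmatrix}w&1\\0&u\end{pmatrix}.$$
They lie in the finite group $GL_2(\mathcal{R})$, so the semigroup that they generate is a group $G$. One checks that
$$M_1M_2M_1^{-1}M_2^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Conjugation by $M_1^i$ replaces the upper right entry by $w^i$. So $G$ contains every upper unitriangular matrix over $\mathcal{R}$.

The pair $(0,0)$ has the vector $(0,1)$. Hence some sequence of moves leads to a normalized pair $(e,c)$ with the vector $(w-F,1)$. By appending a positive power of $M_2$ that equals the identity, we may assume that $c\geq1$.

Choose $p^n\geq c$, and choose $a>0$ with $a\equiv-e\pmod{p^n}$ and $a\equiv0\pmod{q-1}$. Since $w^{p^n}=1+u^{p^n}$, we have $w^aT_{e,c}\equiv w^{a+e}\equiv1\pmod{u^c}$. Thus $R_{a,c}=T_{e,c}$, and the three identities hold.
\end{proof}

\section{The Torelli theorem in rank two}

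First we compute the exponents of a family of multiarrangements in which $R_{a,c}$ appears.

\begin{proposition}\label{exponents}
Let $a,c,s\geq1$, put $b=a+c+s-2$, and let $\lambda_1,\dots,\lambda_s\in\K\setminus\{0,1\}$ be distinct. For the multiarrangement defined by
$$x^ay^b(x-y)^c\prod_{i=1}^s(x-\lambda_iy)$$
the following are equivalent.
\begin{enumerate}
\item The exponents are $(b,b+2)$.
\item Some $\theta\in D^1$ satisfies $\theta(y)=y^b$.
\item Some polynomial $h$ of degree at most $s-2$ (so $h=0$ if $s=1$) satisfies
$$h(\lambda_i)=\frac{\lambda_i^{1-a}-R_{a,c}(\lambda_i)}{(\lambda_i-1)^c}\qquad(1\leq i\leq s).$$
\end{enumerate}
If they fail, the exponents are $(b+1,b+1)$.
\end{proposition}

\begin{proof}
If $\theta\in D^1$ and $\theta(y)=0$, then $\theta(x)$ is divisible by a polynomial of degree $a+c+s=b+2$. So $D^1$ has no non-zero element of degree less than $b$, and in a non-zero element of degree $b$ the polynomial $\theta(y)$ is a non-zero multiple of $y^b$. The exponents have sum $2b+2$. This proves the last assertion and the equivalence of (1) and (2).

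Put $y=1$ and $x=w$. Then (2) asks for a polynomial $\theta(x)=w^af$ with $\deg f\leq c+s-2$ such that
$$w^af\equiv1\pmod{(w-1)^c},\qquad\lambda_i^af(\lambda_i)=\lambda_i\quad(1\leq i\leq s).$$
The congruence means that $f=R_{a,c}+(w-1)^ch$ with $\deg h\leq s-2$. The remaining equations are those in (3).
\end{proof}

Take $a$ and $c$ from Theorem \ref{encode}, and let all $\lambda_i$ lie in $\F_q$. Then the right side in (3) is $F(\lambda_i)$. So the exponents are $(b,b+2)$ exactly when
\begin{equation}\label{tests}
F(\lambda_1)=0\quad(\text{for }s=1),\qquad\qquad F(\lambda_1)=F(\lambda_2)\quad(\text{for }s=2).
\end{equation}
The next lemma says that these two tests suffice. For an indexed set of distinct lines in a plane, write $[ijkl]$ for the cross-ratio of the lines with indices $i,j,k,l$.

\begin{lemma}\label{galois}
Consider two sets of distinct lines in $\K^2$ with the same index set and with cross-ratios $[\ ]$ and $[\ ]'$. Suppose that, for all $F\in\F_p[w]$ and all distinct indices,
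\begin{align*}
F([ijkl])=0&\iff F([ijkl]')=0,\\
F([ijkl])=F([ijkn])&\iff F([ijkl]')=F([ijkn]').
\end{align*}
Then the two arrangements are conjugate.
\end{lemma}

\begin{proof}
There is nothing to prove for at most three lines. By the first hypothesis, corresponding cross-ratios have the same minimal polynomial. This settles the case of four lines.

Consider five lines. Suppose first that, for some ordering of the indices, $\lambda=[ijkl]$ and $\mu=[ijkn]$ are not Galois conjugate. Let their degrees be $n_1$ and $n_2$, and write $\lambda'=\lambda^{p^{e_1}}$ and $\mu'=\mu^{p^{e_2}}$. Let $\gamma$ generate the field $\F_p(\lambda)\cap\F_p(\mu)$. The minimal polynomials of $\lambda$ and $\mu$ are coprime, so some $F$ satisfies $F(\lambda)=F(\mu)=\gamma$. The second hypothesis gives $\gamma^{p^{e_1}}=\gamma^{p^{e_2}}$, that is, $e_1\equiv e_2$ modulo $\gcd(n_1,n_2)$. Hence a single power of Frobenius takes $(\lambda,\mu)$ to $(\lambda',\mu')$, as required.

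Suppose instead that $[ijkl]$ and $[ijkn]$ are Galois conjugate for every ordering. Permuting the four entries of a cross-ratio changes it by a fractional linear map over $\F_p$. So replacing any one entry by the fifth index preserves the Galois class. These replacements generate the symmetric group on five letters. Hence all cross-ratios of the five lines are Galois conjugate. In particular, for $\lambda=[ijkl]$ there are powers $\sigma_1,\sigma_2$ of Frobenius with $\sigma_1\lambda=1/\lambda$ and $\sigma_2\lambda=1-\lambda$. They commute, so $1-1/\lambda=1/(1-\lambda)$, that is, $\lambda^2-\lambda+1=0$. The conjugate $\mu=[ijkn]$ differs from $\lambda$, so $\lambda$ has degree two and $\mu=\lambda^p$. Now $\lambda'$ and $\mu'$ are distinct conjugates of $\lambda$. So $(\lambda',\mu')$ is $(\lambda,\mu)$ or $(\lambda^p,\mu^p)$, as required.

In general put $\lambda_l=[123l]$, of degree $n_l$, and write $\lambda_l'=\lambda_l^{p^{e_l}}$. By the case of five lines, any two of the congruences $e\equiv e_l\pmod{n_l}$ have a common solution. By the Chinese remainder theorem they all have a common solution.
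\end{proof}

\begin{theorem}\label{ranktwo}
Let $\A$ and $\A'$ be arrangements in $\K^\ell$ with the same index set. The following are equivalent.
\begin{enumerate}
\item $C_2(\A,m)=C_2(\A',m)$ for every positive multiplicity $m$.
\item The indexing induces a bijection $X\mapsto X'$ from $L_2(\A)$ to $L_2(\A')$, and $\A_X$ is conjugate to $\A'_{X'}$ for every $X$.
\end{enumerate}
In particular, two arrangements of rank two have the same characteristic polynomials for all positive multiplicities if and only if they are conjugate.
\end{theorem}

\begin{proof}
By (\ref{LMP}), (2) implies (1). Assume (1), and choose $q>2$ such that both arrangements are defined over $\F_q$. By Lemma \ref{scaling}, the equality in (1) holds for all $m\geq0$.

If $m$ is the indicator function of three hyperplanes, then $C_2$ is $2$ when they are dependent and $3$ otherwise. This gives the bijection. Fix $X$, and choose four or five hyperplanes containing it, in any order. Given $F$, put on them the multiplicities of Proposition \ref{exponents}, with $a$ and $c$ from Theorem \ref{encode}, and put $m=0$ elsewhere. Then $C_2$ is $b(b+2)$ if the condition in (\ref{tests}) holds, and $(b+1)^2$ otherwise. So $\A_X$ and $\A'_{X'}$ satisfy the hypotheses of Lemma \ref{galois}.
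\end{proof}

\section{Cross-ratios in arbitrary rank}

A cross-ratio on a proper flat need not come from a localization of rank two. In this section we detect it by a value of the characteristic polynomial of a subarrangement of the following kind.

\begin{definition}\label{frame}
A \emph{frame} is an arrangement $\B$ with defining forms $x,y,z,s_1,\dots,s_r$, where $y,s_1,\dots,s_r$ are linearly independent and
$$x=y+\sum_{j=1}^r\xi_js_j,\qquad z=y+\sum_{j=1}^r\zeta_js_j.$$
We require that every vector $u_j=(\xi_j,\zeta_j)$ is non-zero and that at least one index is \emph{regular}, meaning that $\xi_j\zeta_j(\xi_j-\zeta_j)\neq0$. For a regular index we put $\lambda_j=\zeta_j/(\zeta_j-\xi_j)$.
\end{definition}

The number $\lambda_j$ is the cross-ratio of $x,y,z,s_j$ on the flat where all $s_i$ with $i\neq j$ vanish.

Until Theorem \ref{value} we fix a frame $\B$ in the space with coordinates $y,s_1,\dots,s_r$, so that $\ell=r+1$. We write $\partial_j=\partial/\partial s_j$ and $H_j=\ker s_j$. We fix $a,c\geq1$ and put $b=a+c-1$. Let $m$ be the multiplicity defined by
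$$x^ay^bz^cs_1\cdots s_r.$$
Consider the condition
\begin{equation}\label{star}
\lambda_j^aR_{a,c}(\lambda_j)=\lambda_j\quad\text{for every regular index } j.
\end{equation}

\begin{lemma}\label{derivations}
\begin{enumerate}
\item Some $\theta\in D^1(\B,m)$ satisfies $\theta(y)=y^b$ if and only if (\ref{star}) holds.
\item Some $\theta\in D^1(\B,m)$ satisfies $\theta(y)=y^{b+1}$.
\item For each $j$, some $\theta_j\in D^1(\B\setminus\{H_j\},m)$ satisfies $\theta_j(y)=y^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may look for homogeneous derivations, of degree $d=b$ or $d=b+1$. Put $y=1$. We need polynomials $f$ and $h$, of degrees at most $d-a$ and $d-c$, such that
\begin{equation}\label{Phi}
\Phi:=(x^af-1,\ z^ch-1)=\sum_i\theta(s_i)\,u_i,
\end{equation}
where $\deg\theta(s_i)\leq d$ and $s_i$ divides $\theta(s_i)$. In (3) the divisibility is not required for $i=j$.

First consider the $j$-th coordinate axis. A \emph{solution} for $j$ is a polynomial $g(s)$ of degree at most $d$ such that
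$$1+\xi_jg=(1+\xi_js)^af_j(s),\qquad1+\zeta_jg=(1+\zeta_js)^ch_j(s)$$
for some polynomials $f_j,h_j$. Their degrees are then at most $d-a$ and $d-c$. The solution is \emph{pinned} if $g(0)=0$; in that case $f_j(0)=h_j(0)=1$.

If $j$ is not regular, let $\eta$ be a non-zero entry of $u_j$. Then $1+\eta g=(1+\eta s)^{\max(a,c)}$ defines a pinned solution of degree at most $b$. If $j$ is regular, substitute
$$w=\frac{\zeta_j(1+\xi_js)}{\zeta_j-\xi_j},\qquad\phi=\frac{\zeta_j(1+\xi_jg)}{\zeta_j-\xi_j}.$$
The conditions become $\phi\equiv0\pmod{w^a}$ and $\phi\equiv1\pmod{(w-1)^c}$, and the solution is pinned when $\phi(\lambda_j)=\lambda_j$. For $d=b$ the only solution is $\phi=w^aR_{a,c}$. For $d=b+1$ there is a pinned solution, by the Chinese remainder theorem.

If $\theta$ is as in (1), the restriction of $\theta(s_j)$ to the $j$-th axis is a pinned solution. So (\ref{star}) is necessary.

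To construct derivations, divide the indices into classes $\kappa$ according to the direction of $u_j$. Choose a representative in each class, and denote its data by $u_\kappa,f_\kappa,h_\kappa$. Define linear forms $\sigma_\kappa$ by $\sum_{i\in\kappa}s_iu_i=\sigma_\kappa u_\kappa$. They are independent, and $(x-1,z-1)=\sum_\kappa\sigma_\kappa u_\kappa$. Suppose that every representative has a pinned solution, and put
$$f=1+\sum_\kappa\big(f_\kappa(\sigma_\kappa)-1\big),\qquad h=1+\sum_\kappa\big(h_\kappa(\sigma_\kappa)-1\big).$$
Expand $\Phi$ in monomials in the $\sigma_\kappa$. The constant term is zero. The coefficient of a power of a single $\sigma_\kappa$ is a multiple of $u_\kappa$. Any other monomial is divisible by some $\sigma_\kappa\sigma_{\kappa'}$ with $\kappa\neq\kappa'$, and its coefficient is a combination of the basis $u_\kappa,u_{\kappa'}$ of $\K^2$. Hence
$$\Phi=\sum_\kappa\sigma_\kappa G_\kappa u_\kappa,\qquad\deg G_\kappa\leq d-1.$$
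Then $\theta(s_i)=s_iG_\kappa$, for $i\in\kappa$, satisfies (\ref{Phi}). This proves (1) and (2).

For (3), let $j$ represent its class $\kappa$, and take any solution for $j$ with $d=b$. Put $f=f_j(\sigma_\kappa)$ and $h=h_j(\sigma_\kappa)$. The same expansion gives
$$\Phi=Gu_j+\sum_{\kappa'\neq\kappa}\sigma_{\kappa'}G_{\kappa'}u_{\kappa'},\qquad\deg G\leq b,\quad\deg G_{\kappa'}\leq b-1.$$
Put $\theta_j(s_j)=G$, put $\theta_j(s_i)=0$ for the other $i\in\kappa$, and put $\theta_j(s_i)=s_iG_{\kappa'}$ for $i\in\kappa'\neq\kappa$.
\end{proof}

The characteristic polynomial involves all the modules $D^k$. The next lemma will show that (\ref{star}) affects only $k=1$. For a subarrangement $\B'\subseteq\B$ put
$$E^k(\B')=\{\eta\in D^k(\B',m)\mid\eta(y,f_2,\dots,f_k)=0\text{ for all }f_i\},\qquad E^0(\B')=S.$$

\begin{lemma}\label{decompose}
For $k\geq1$ we have $E^k(\B)=\sum_js_jE^k(\B\setminus\{H_j\})$.
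\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. An element $\eta\in E^k(\B)$ is a combination of wedge products of the $\partial_j$, and the coefficient of a product that contains $\partial_j$ is divisible by $s_j$. For $N\subseteq\{1,\dots,r\}$, let $\eta|_N$ be obtained by putting $s_i=0$ for all $i\notin N$. It involves only the $\partial_i$ with $i\in N$, and $\eta|_\emptyset=0$.

Let $\eta\neq0$, and choose $N$ minimal with $\eta|_N\neq0$. Then $\eta|_N=s_N\bar\eta$, where $s_N=\prod_{i\in N}s_i$. The restrictions of $x$ and $z$ are coprime to $s_N$. So $\bar\eta$ still satisfies the divisibility conditions for $x^a$ and $z^c$, on the subspace where the $s_i$ with $i\notin N$ vanish. We claim that
$$\bar\eta=\eta'|_N\quad\text{for some}\quad\eta'\in E^k(\B_N),\qquad\B_N=\B\setminus\{H_i\mid i\in N\}.$$
Given the claim, $s_N\eta'$ lies in $s_jE^k(\B\setminus\{H_j\})$ for any $j\in N$. The difference $\eta-s_N\eta'$ restricts to zero for $N$. It also restricts to zero for every $N'$ with $\eta|_{N'}=0$, since such an $N'$ does not contain $N$. Induction on the number of non-zero restrictions then proves the lemma.

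To prove the claim, let $U$ be the span of the $\partial_i$ with $i\in N$, and let $U_0\subseteq U$ be the subspace that kills $x$ and $z$. Note that $U_0\subseteq E^1(\B_N)$.

Suppose that the $u_i$ with $i\in N$ span $\K^2$. Choose $v_1,v_2\in U$ with $v_1(x)=v_2(z)=1$ and $v_1(z)=v_2(x)=0$. Then $\bar\eta$ is a polynomial combination of wedge products of $x^av_1$, $z^cv_2$ and elements of $U_0$. All these lie in $E^1(\B_N)$.

Otherwise fix $j\in N$, so that $U=\K\partial_j\oplus U_0$. Put $\mu=\max(a,c)$. Then $\bar\eta$ is a polynomial combination of wedge products of $W\partial_j$ and elements of $U_0$. Here $W$ is the restriction of
$$x^az^c\ \ (j\text{ regular}),\qquad x^a\ \ (\zeta_j=0),\qquad z^c\ \ (\xi_j=0),\qquad x^\mu\ \ (\xi_j=\zeta_j).$$
In the first three cases the same formula defines an element of $E^1(\B_N)$. In the last case put $\Delta=(x^\mu-z^\mu)/(x-z)$ and
$$\vartheta=\Delta\sum_{i\notin N}s_i\partial_i+\xi_j^{-1}\Big(x^\mu-\Delta\sum_{i\notin N}\xi_is_i\Big)\partial_j.$$
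Then $\vartheta(x)=x^\mu$. Since $\xi_i=\zeta_i$ for all $i\in N$, we also have $\vartheta(x-z)=\Delta(x-z)$, so $\vartheta(z)=z^\mu$. Thus $\vartheta\in E^1(\B_N)$, and $\vartheta|_N=\xi_j^{-1}W\partial_j$. In every case the claim follows by taking wedge products.
\end{proof}

\begin{theorem}\label{value}
For a frame $\B$ with the multiplicity $m$ above,
$$\chi((\B,m),b)=\begin{cases}0&\text{if (\ref{star}) holds},\\(-1)^\ell&\text{otherwise}.\end{cases}$$
\end{theorem}

\begin{proof}
Write $E^k=E^k(\B)$. For $k\geq1$ the formula $\Theta\mapsto y^{-b}\,\Theta(y,\cdot,\dots,\cdot)$ defines a map $D^k(\B,m)\to E^{k-1}$. It lowers degrees by $b$ and has kernel $E^k$.

This map is onto for $k\geq2$. Indeed, by Lemma \ref{decompose} the target is spanned by elements $s_j\eta$ with $\eta\in E^{k-1}(\B\setminus\{H_j\})$. Such an element is the image of $s_j\,\theta_j\wedge\eta\in D^k(\B,m)$, with $\theta_j$ from Lemma \ref{derivations}. For $k=1$ the image is an ideal of $S$. By the same lemma it contains $y$ and every $s_j$, and it contains $1$ exactly when (\ref{star}) holds. Put $\varepsilon=0$ in that case and $\varepsilon=1$ otherwise.

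Let $\omega=t(v-1)-1$. Since $E^\ell=0$, adding up Hilbert series gives
$$\psi(\B,m;t,v)=(1+v^b\omega)\sum_{k}H(E^k,v)\,\omega^k-\varepsilon v^b\omega.$$
Now $1+v^b\omega=(1-v)(1+v+\dots+v^{b-1}-v^bt)$. Hence
$$\psi(\B,m;t,v)=(1+v+\dots+v^{b-1}-v^bt)\,\Psi(t,v)-\varepsilon v^b\omega$$
for some $\Psi\in\mathbb{Q}(v)[t]$. The left side is a polynomial, and the factor in front of $\Psi$ equals $b-t\neq0$ at $v=1$. So $\Psi$ has no pole at $v=1$, and
$$\psi(\B,m;t,1)=(b-t)\Psi(t,1)+\varepsilon.$$
Put $t=b$.
\end{proof}

We can now prove the result for arbitrary rank.

\begin{theorem}\label{main}
Let $\A$ and $\A'$ be arrangements in $\K^\ell$ with the same index set. Suppose that $\chi((\A,m),t)=\chi((\A',m),t)$ for all $m\geq0$. Then the indexing induces an isomorphism $L(\A)\cong L(\A')$. For every frame in $\A$, the corresponding subarrangement of $\A'$ is a frame with the same regular indices, and the numbers $\lambda_j$ and the numbers $\lambda_j'$ have the same set of Galois conjugates. In particular
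$$\CR(\A)=\CR(\A').$$
\end{theorem}

\begin{proof}
If $m$ is the indicator function of a subarrangement, then $\chi$ is its ordinary characteristic polynomial. Its order of vanishing at $t=0$ is $\ell$ minus the rank. So the two arrangements have the same rank function, and hence the same lattice.

The conditions in Definition \ref{frame} depend only on the rank function. For example, $\xi_j=0$ if and only if $x$ lies in the span of $y$ and the $s_i$ with $i\neq j$. Similarly $\xi_j=\zeta_j$ if and only if $x$ lies in the span of $z$ and these $s_i$. So frames and their regular indices correspond.

Fix a frame, and choose $q>2$ such that $\F_q$ contains all $\lambda_j$ and $\lambda_j'$. Given $F\in\F_p[w]$, take $a$ and $c$ from Theorem \ref{encode}. Then (\ref{star}) says that $F(\lambda_j)=0$ for all regular $j$. Extend the multiplicity of Theorem \ref{value} by zero to $\A$. Passing from the space of the frame to $V$ multiplies $\chi$ by a power of $t$, which does not affect its vanishing at $b\geq1$. Therefore $F$ vanishes at all $\lambda_j$ if and only if it vanishes at all $\lambda_j'$. This holds for every $F$, so the two sets have the same conjugates.

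It remains to see that every cross-ratio of $\A$ occurs in a frame. Let it be the cross-ratio of forms $x,y,z,s_1$ on a flat $X$. Choose independent forms $s_2,\dots,s_r$ of $\A$ that cut out $X$. After scaling, $x$ and $z$ have expansions as in Definition \ref{frame}, and the index $1$ is regular. Discarding the $s_j$ with $u_j=0$ gives a frame in which $\lambda_1$ is the given cross-ratio. The same holds for $\A'$.
\end{proof}

An arrangement with a given indexed lattice is determined up to linear equivalence by the list of its cross-ratios; see \cite{W} and \cite[Section 7]{BL}. The set $\CR(\A)$ is finite, so we obtain the following.

\begin{corollary}\label{finite}
Up to linear equivalence, only finitely many arrangements over $\K$ have the same characteristic polynomials as $\A$ for all $m\geq0$. The cross-ratios of each of them generate the same finite field.
\end{corollary}

\section{Applications and Examples}

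In rank two every multiplicity is free. In rank three, freeness alone already recovers the cross-ratio. For $\lambda\in\K\setminus\{0,1\}$ let $\A_\lambda$ be the arrangement defined by
$$xy(x-y)(x-\lambda y)z(y-z).$$
Its lattice does not depend on $\lambda$.

\begin{theorem}\label{six}
Let $q>2$ be a power of $p$, and let $Z\subseteq\F_q\setminus\{0,1\}$ be stable under $\lambda\mapsto\lambda^p$. There is a positive multiplicity $m$ such that, for $\lambda\in\F_q\setminus\{0,1\}$,
$$(\A_\lambda,m)\text{ is free}\iff\lambda\in Z.$$
Consequently $\A_\lambda$ and $\A_{\lambda'}$ have the same free positive multiplicities if and only if $\lambda$ and $\lambda'$ are Galois conjugate.
\end{theorem}

\begin{proof}
The polynomial $F=\prod_{\mu\in Z}(w-\mu)$ lies in $\F_p[w]$. Take $a$ and $c$ from Theorem \ref{encode}, put $b=a+c-1$, and let $m$ be defined by
$$x^ay^b(x-y)^c(x-\lambda y)\,z^{b+1}(y-z)^{b+1}.$$
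Let $D_1$ be the derivation module over $\K[x,y]$ of the first four factors. Let $D_2$ be the derivation module over $\K[y,z]$ of $y^bz^{b+1}(y-z)^{b+1}$. Both are free. Put $I_i=\{y^{-b}\theta(y)\mid\theta\in D_i\}$. An element of $D^1(\A_\lambda,m)$ is a pair of elements of $S\otimes D_1$ and $S\otimes D_2$ that agree on $y$. So there is an exact sequence, of the kind used in \cite{D},
$$0\to D^1(\A_\lambda,m)\to(S\otimes D_1)\oplus(S\otimes D_2)\to S\to S/(I_1S+I_2S)\to0.$$

The ideal $I_1$ contains $x^a(x-y)^c(x-\lambda y)$, and $I_2$ contains $z^{b+1}(y-z)^{b+1}$. By the Chinese remainder theorem, applied with $y=1$, the ideal $I_1$ also contains a power of $y$. So the last module has finite length. If it is zero, then $D^1(\A_\lambda,m)$ is the kernel of a surjection of graded free modules, and is free. If it is non-zero, it has projective dimension three, and $D^1(\A_\lambda,m)$ cannot be free.

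An element of $D_2$ of degree $b$ kills $z$ and $y-z$, so $I_2$ is a proper homogeneous ideal. Hence $(\A_\lambda,m)$ is free if and only if $1\in I_1$. By Proposition \ref{exponents} and (\ref{tests}), this means that $F(\lambda)=0$.

For the last assertion, choose $q$ with $\lambda,\lambda'\in\F_q$ and let $Z$ be the Galois orbit of $\lambda$. The converse is clear.
\end{proof}

The multiplicities produced by Theorem \ref{encode} are large. In small cases Proposition \ref{exponents} gives much smaller ones.

\begin{example}[Ziegler \cite{Z}]
Take $a=3$ and $c=s=1$. Then $b=3$ and $R_{a,c}=1$. So $x^3y^3(x-y)(x-\lambda y)$ has exponents $(3,5)$ if $\lambda^2=1$, and $(4,4)$ otherwise. More generally, the multiplicities $(a,a,1,1)$ test the equation $\lambda^{a-1}=1$. They see only the multiplicative order of $\lambda$.
\end{example}

\begin{example}
Let $p=2$. The roots of $w^3+w+1$ and of $w^3+w^2+1$ all have order $7$, so the previous example does not separate them. Take $a=17$, $c=3$ and $s=1$. Then $b=19$. Since $w^{-17}\equiv w^3\pmod{(w-1)^3}$, we have $R_{a,c}=w^2+w+1$. The condition in Proposition \ref{exponents} is
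$$\lambda^{16}(\lambda^2+\lambda+1)=1.$$
If $\lambda^3=\lambda+1$, then $\lambda^2+\lambda+1=\lambda^5$ and the condition holds. If $\lambda^3=\lambda^2+1$, then $\lambda^2+\lambda+1=\lambda^4$ and it fails. So $x^{17}y^{19}(x-y)^3(x-\lambda y)$ has characteristic polynomial
$$(t-19)(t-21)\qquad\text{or}\qquad(t-20)^2,$$
respectively. By the proof of Theorem \ref{six}, multiplying by $z^{20}(y-z)^{20}$ gives a free multiarrangement in the first case and a non-free one in the second.
\end{example}

\begin{remark}\label{limits}
The last assertion of Theorem \ref{ranktwo} does not extend word for word to higher rank. If Frobenius is applied to only one factor of a product, all characteristic polynomials stay the same, although the conjugacy class may change. We do not know whether the polynomials determine an arrangement up to conjugacy when its matroid is $3$-connected. The proof of Theorem \ref{encode} uses the Frobenius map in an essential way, and we make no claim about arrangements over $\overline{\mathbb{Q}}$.
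\end{remark}

\end{document}
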